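\documentclass[11pt]{article}
\usepackage{amssymb, mathtools, amsthm}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\restr}{\upharpoonright}
\newcommand{\lce}{left-c.e.\ }

\title{A greedy casino against monotonous betting strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barmpalias, Fang and Lewis-Pye showed that there is a binary sequence of effective Hausdorff
dimension $1/2$ on which no effective mixture of single-sided, or even decidably-sided, betting
strategies succeeds. We give a short and self-contained proof. A casino which is told the first $p$
binary digits of the gamblers' total capital can hold them in check for almost $2p$ rounds by a
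greedy rule, and these digits then describe the outcomes. The same argument shows that the
sequence can also have effective packing dimension $1/2$.
\end{abstract}

\section{Introduction}

A gambler at a red/black table has two decisions to make in each round: which color to back, and how
much to stake. Suppose that the first decision is taken away, so that the gambler must always back the
same color, or always follow a fixed computable tipster. The stakes may still be chosen with great
care, for instance by pooling infinitely many computable systems. It is natural to ask:
\begin{equation}\label{eq:question}
\parbox{12cm}{\em How compressible can the sequence of outcomes be, if no such gambler makes
an unbounded profit from it?}
\end{equation}
\citet{BFL} answered \eqref{eq:question} in terms of effective Hausdorff dimension. Below dimension
$1/2$ one of these gamblers always wins. Their main theorem says that there is a sequence of dimension
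exactly $1/2$ on which all of them fail.

{\bf Our results.}
We give a simpler proof of this theorem. It treats the single-sided, separable and decidably-sided
cases \citep[Theorems 3.3 and 4.3]{BFL} together, and it includes the lower bound on the
dimension.\footnote{Statement numbers refer to arXiv:1807.04635.}

The original proof represents the strategies as mixtures with canonical approximations, and finds
balanced extensions through the inequalities of Hoeffding and Ville. It then approximates each
initial segment in stages, counts the changes, and enumerates descriptions into a prefix-free machine
whose weight has to be controlled over all possible inputs. Here each initial segment is produced
once, by a greedy rule, and its description is a rounded value of the capital. A single quadratic
penalty does the work of the two inequalities. As a by-product, the bound on the complexity can be
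made to hold at all lengths, so that the packing dimension is also $1/2$.

{\bf Earlier work.}
Three ideas are retained from \citet{BFL}: capital which has not yet been enumerated can grow only on
correct guesses (their Lemma 3.6); strategies can be introduced one at a time with small weights
(their \S4.1); and all-in bets on one symbol give the lower bound (their Theorem 2.11). Our
Lemma~\ref{lem:visible} is a one-step substitute for their representation of strategies as mixtures.
The other ingredients are also familiar. Greedy diagonalization against a sum of martingales is the
standard way of making compressible computably random sequences; see \citet{Merkle} and
\citet[\S7.4]{Nies}. Using the leading digits of a \lce real to stop an enumeration goes back to
\citet{Chaitin}. The penalty is an instance of the method of conditional expectations
\citep{ES}, applied to the variance of a random walk.

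\citet{BL} later defeated the larger class of kastergales, by a game-theoretic analysis of expectation
and variance. They obtain a sequence which is not Martin-L\"of random, but no bound on its dimension,
so their result does not imply the theorem considered here.

{\bf Outline of the presentation.}
In \S\ref{sec:strategies} we fix the class of strategies and prove two short lemmas about it. The main
theorem is proved in \S\ref{sec:main}. The extension to packing dimension, which is not needed for the
main theorem, is in \S\ref{sec:packing}. Limitations are discussed in \S\ref{sec:conclusion}.

\section{Monotonous strategies and their approximations}\label{sec:strategies}

We write $\lambda$ for the empty string, $\preceq$ for the prefix relation, and $K$ for Kolmogorov
complexity with respect to an optimal prefix-free machine $U$. By \citet{Mayordomo} and \citet{AHLM},
the effective Hausdorff and packing dimensions of a binary sequence $X$ are
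\[
\dim(X)=\liminf_n \frac{K(X\restr_n)}{n}
\qquad\text{and}\qquad
\mathrm{Dim}(X)=\limsup_n \frac{K(X\restr_n)}{n}.
\]
A real-valued function $F$ on strings is {\em fair} if $2F(\rho)=F(\rho0)+F(\rho1)$ for all $\rho$ in its
domain. It is {\em left-c.e.}\ if the rationals below $F(\rho)$ can be enumerated uniformly in $\rho$.
A {\em martingale} is a non-negative fair function on $2^{<\omega}$, and it {\em succeeds} on $X$ if it is
unbounded on the prefixes of $X$.

\subsection{A common form for monotonous strategies}\label{sec:admissible}

Given a prediction function $f:2^{<\omega}\to\{0,1\}$, let $\rho^+$ be the one-bit extension of $\rho$
which $f$ predicts, and let $\rho^-$ be the other one. The {\em stake} of a martingale $M$ on $f$ is
\[
b(\rho)=M(\rho^+)-M(\rho)=M(\rho)-M(\rho^-).
\]
If $b\geq 0$ everywhere, $M$ is {\em $f$-sided}. It is {\em decidably-sided} if this holds for a
computable $f$, and {\em $i$-sided}, or {\em single-sided}, if it holds for the constant function $i$.
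A {\em separable} strategy is the sum of a $0$-sided and a $1$-sided one.

\begin{defi}[Admissible strategies]
A martingale $M$ is {\em admissible} if, for some computable $f$, both $M$ and its stake on $f$ are
left-c.e. A {\em code} of $M$ is a program which computes such an $f$ and carries out the two
enumerations.
\end{defi}

There are countably many admissible martingales, and a positive rational multiple of one is admissible,
uniformly in the codes. The class includes both kinds of enumerable strategy in the theorem of
\citet{BFL}.
\begin{itemize}
\item A {\em mixture} $\sum_i N_i$ of uniformly computable $f$-sided martingales, with $f$ computable
and $\sum_i N_i(\lambda)<\infty$, is admissible. Its values and its stakes are sums of uniformly
computable non-negative reals.
\item A {\em strongly left-c.e.}\ martingale is a \lce martingale whose wagers $M(\rho1)-M(\rho)$ are
limits of uniformly computable, strictly monotone sequences of rationals. It is admissible: let
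$f(\rho)=1$ if the sequence for $\rho$ increases, and $f(\rho)=0$ if it decreases.
\end{itemize}
An effective mixture of separable strategies is a mixture of $0$-sided martingales plus a mixture of
$1$-sided martingales, so it is a sum of two admissible martingales.

\subsection{Visible and hidden capital}

From a lower bound on the current capital we can compute a visible part $A$ of a strategy, in such a
way that the hidden part $M-A$ only bets on $f$. The function $A$ may take negative values.

\begin{lem}[Visible part]\label{lem:visible}
Let $M$ be admissible via $f$, let $\sigma$ be a string, and let $q<M(\sigma)$ be rational. From
$\sigma$, $q$ and a code of $M$ we can compute a rational-valued fair function $A$ on the extensions of
$\sigma$, such that $A(\sigma)=q$ and
\[
0<M(\rho)-A(\rho)\leq 2^{c(\rho)}\cdot (M(\sigma)-q)\qquad\text{for all }\rho\succeq\sigma,
\]
where $c(\rho)$ is the number of bits of $\rho$ after $\sigma$ that $f$ predicts correctly.
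\end{lem}
\begin{proof}
Suppose that $A(\rho)<M(\rho)$ has been defined. Since $M(\rho)=M(\rho^-)+b(\rho)$, there is a
rational $r$ with
\[
r<b(\rho)\qquad\text{and}\qquad A(\rho)-r<M(\rho^-).
\]
Both conditions are c.e., so we can find such an $r$. Let $A(\rho^{\pm})=A(\rho)\pm r$. For the fair
function $R=M-A$, the two conditions say that $R(\rho^+)>R(\rho)$ and $R(\rho^-)>0$. Hence
\[
0<R(\rho^-)<R(\rho)<R(\rho^+)<2R(\rho).
\]
So $R$ stays positive, decreases on a wrong guess, and at most doubles on a correct one.
\end{proof}

\subsection{Monotonous betting on compressible sequences}

\begin{lem}[Lower bound]\label{lem:lower}
There are mixtures $N^0,N^1$ of uniformly computable $0$-sided and $1$-sided martingales respectively,
such that if neither succeeds on $X$ then $K(X\restr_n)\geq n/2-O(1)$.
\end{lem}
\begin{proof}
Let $N^i_\tau$ start with capital $1$, stake everything on $i$ at the positions where $\tau$ has the
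symbol $i$, and abstain elsewhere. Let $N^i=\sum_{u\in\mathrm{dom}(U)}2^{-|u|}N^i_{U(u)}$, which has
initial capital at most $1$. One of the two symbols fills at least half of $\tau$, so
$N^0(\tau)+N^1(\tau)\geq 2^{|\tau|/2-K(\tau)}$ for every $\tau$.
\end{proof}

\section{Defeating monotonous strategies at dimension one half}\label{sec:main}

\begin{thm}\label{thm:main}
There is a sequence $X$ with $\dim(X)=1/2$ on which no admissible martingale, and hence no finite sum
of admissible martingales, succeeds.
\end{thm}

By \S\ref{sec:admissible}, no single-sided, separable or decidably-sided strongly \lce martingale succeeds
on $X$. Neither does any effective mixture of separable strategies, or of $f$-sided strategies for a
computable $f$. Thus Theorem~\ref{thm:main} contains Theorems 3.3 and 4.3 of \citet{BFL}.

\subsection{Idea and plan for the proof}

If the casino knows $p$ digits of the total capital, it can follow all of the money except for
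$2^{-p}$. It plays greedily against what it sees, plus a penalty which keeps each prediction function
right about half of the time. The hidden money needs about $p$ correct guesses before it matters, and
these take about $2p$ rounds. So $p$ bits describe almost $2p$ safe outcomes.

\begin{lem}[Greedy extension]\label{lem:greedy}
Let $S=M_1+\dots+M_k$ be a sum of $k\geq1$ admissible martingales, and let the string $\sigma$ and the
integer $m\geq1$ satisfy $S(\sigma)+3k/m<1$. Then there is $\tau\succ\sigma$ of length $|\sigma|+2m^3$
such that:
\begin{enumerate}
\item[(a)] $S(\rho)\leq S(\sigma)+3k/m$ whenever $\sigma\preceq\rho\preceq\tau$;
\item[(b)] a fixed algorithm computes $\tau$ from $\sigma$, $m$, codes of the $M_j$, and $m^3+m^2+1$
further bits.
\end{enumerate}
\end{lem}

\subsection{Construction and verification for Lemma~\ref{lem:greedy}}

{\bf Construction.}
Let $n=|\sigma|+2m^3$ and $p=m^3+m^2$. Let $q$ be the largest integer multiple of $2^{-p}$ which is
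strictly below $S(\sigma)$. Since $0\leq S(\sigma)<1$, it is specified by $p+1$ bits. These are the
further bits in (b).

Search for rationals $q_j<M_j(\sigma)$ with sum $q$. Apply Lemma~\ref{lem:visible} to each $M_j$ and
$q_j$, and let $A$ be the sum of the resulting functions. Let $c_j(\rho)$ be the number of correct
guesses that the prediction function of $M_j$ makes on the bits of $\rho$ after $\sigma$. Let $d_j(\rho)$
be the number of correct guesses minus the number of wrong ones on these bits. Define the penalty
\[
B(\rho)=m^{-4}\sum_{j=1}^k\big(d_j(\rho)^2+n-|\rho|\big).
\]
It is fair, because $(d+1)^2+(d-1)^2=2(d^2+1)$. Its terms are non-negative for $|\rho|\leq n$, and
$B(\sigma)=2k/m$.

Starting from $\sigma$, repeatedly append the bit which gives the smaller value of $A+B$, choosing $0$ in
case of a tie. Let $\tau$ be the string reached at length $n$.

{\bf Verification.}
The values compared are computable rationals, so (b) holds. For (a), we show by induction along the
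path from $\sigma$ to $\tau$ that
\begin{equation}\label{eq:invariant}
S(\rho)+B(\rho)\leq S(\sigma)+3k/m.
\end{equation}
This is true at $\sigma$. Suppose that it is true at $\rho\prec\tau$, and let $\rho'$ be the next string
on the path. Then $B(\rho)<1$, so for each $j$ we have $d_j(\rho)<m^2$ and hence $d_j(\rho')\leq m^2$.
Therefore
\[
c_j(\rho')=\frac{|\rho'|-|\sigma|+d_j(\rho')}{2}\leq m^3+\frac{m^2}{2}.
\]
Summing the bounds of Lemma~\ref{lem:visible} over $j$, and using $S(\sigma)-q\leq2^{-p}$, we get
\[
S(\rho')-A(\rho')\leq 2^{m^3+m^2/2}\cdot 2^{-p}=2^{-m^2/2}\leq 1/m.
\]
Since $A+B$ is fair, it never increases along the path, so
\[
A(\rho')+B(\rho')\leq q+2k/m<S(\sigma)+2k/m.
\]
Adding the last two inequalities gives \eqref{eq:invariant} at $\rho'$. \qed

\subsection{Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:greedy}}\label{sec:proof}

Let $M_1,M_2,\dots$ list the admissible martingales; the list need not be effective. Start with
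$\sigma_0=\lambda$ and $S_0=0$. At step $k\geq1$ we are given $S_{k-1}(\sigma_{k-1})<1$. Choose a rational
$w_k>0$ so small that $S_k:=S_{k-1}+w_kM_k$ is still below $1$ at $\sigma_{k-1}$.

For every large $m$, Lemma~\ref{lem:greedy} gives an extension $\tau$ of $\sigma_{k-1}$ by $2m^3$ bits,
such that $S_k<1$ all the way from $\sigma_{k-1}$ to $\tau$ and
\[
K(\tau)\leq m^3+m^2+O(\log m).
\]
The implied constant depends on $\sigma_{k-1}$ and $S_k$, but not on $m$. Take $m$ so large that
$K(\tau)\leq(1/2+1/k)\cdot|\tau|$, and let $\sigma_k=\tau$.

Let $X=\bigcup_k\sigma_k$. Then $\dim(X)\leq1/2$. For $k\geq j$ we have $w_jM_j\leq S_k$, so $M_j<1/w_j$
on all prefixes of $X$ which extend $\sigma_{j-1}$. Hence no admissible martingale succeeds on $X$. In
particular $N^0$ and $N^1$ do not, so $\dim(X)\geq1/2$ by Lemma~\ref{lem:lower}. \qed

\section{Generalization to packing dimension}\label{sec:packing}

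Making the choices in \S\ref{sec:proof} explicit bounds the complexity of every prefix.

\begin{thm}\label{thm:packing}
There is a sequence $X$ on which no admissible martingale succeeds, such that
\[
n/2-O(1)\leq K(X\restr_n)\leq n/2+O(n^{9/10}).
\]
In particular $\dim(X)=\mathrm{Dim}(X)=1/2$.
\end{thm}
\begin{proof}
If the $k$th program is a code of an admissible martingale with initial capital at most $1$, let $M_k$ be
that martingale. Otherwise let $M_k=0$. Every admissible martingale is a multiple of some $M_k$, and a
code of $M_k$ is computable from $k$ and one extra bit.

Run the construction of \S\ref{sec:proof}, using $w_k=2^{-|\sigma_{k-1}|-k-1}$ and $m=m_k:=12k^3$ at
step $k$. Adding $w_kM_k$ raises the capital at $\sigma_{k-1}$ by at most $2^{-k-1}$, and the extension
raises it by at most $3k/m_k=1/(4k^2)$. The sum of these bounds over all $k\geq 1$ is less than $1$. So
Lemma~\ref{lem:greedy} applies at every step, and as before no admissible martingale succeeds on $X$.
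Lemma~\ref{lem:lower} gives the lower bound.

By clause (b) of Lemma~\ref{lem:greedy}, a single algorithm computes $\sigma_k$ from $k$ and
\[
\sum_{j=1}^k\big(m_j^3+m_j^2+2\big)=|\sigma_k|/2+O(k^7)
\]
bits. The lengths $|\sigma_k|$ are computable and of order $k^{10}$. If $|\sigma_{k-1}|<n\leq|\sigma_k|$,
then $k=O(n^{1/10})$ and $|\sigma_k|=n+O(k^9)$. So $n$ together with these bits describes $X\restr_n$, and
$K(X\restr_n)\leq n/2+O(n^{9/10})$.
\end{proof}

\section{Conclusion and some questions}\label{sec:conclusion}

The threshold $1/2$ has the same source in both directions: one binary digit of capital is worth one
correct guess. In Lemma~\ref{lem:lower} one of the two constant predictions is right at least half of the
time, while in Lemma~\ref{lem:greedy} the casino keeps every prediction function from doing much better.

{\bf Limitations and open problems.}
The argument has the three limitations listed in \citet[\S5]{BFL}. Lemma~\ref{lem:visible} uses the
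martingale equality and the enumerability of the stakes, and the penalty uses the totality of the
prediction functions. It therefore does not address the question of \citet{BL}, whether a sequence of
dimension less than $1$ can defeat all single-sided \lce supermartingales. As in Theorems 3.3 and 4.3 of
\citet{BFL}, the sequence $X$ is not claimed to be left-c.e. Finally, we have not tried to optimize the
error term in Theorem~\ref{thm:packing}, and it would be interesting to know how small it can be.

\end{document}
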